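\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}_2(\R)}

\title{A short proof of the average diffusion rate of wind-tree billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the periodic wind-tree billiard, the maximal distance reached by a typical
trajectory before time $T$ grows like $T^{2/3}$, by a theorem of V.~Delecroix,
P.~Hubert and S.~Leli\`evre. S.~Barazer showed that the average distance grows
at the same rate. He also showed that, on any $\Z^d$-cover of a compact
translation surface, the average diffusion rate is a Lyapunov exponent of the
Kontsevich--Zorich cocycle.

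We give a short proof of Barazer's theorems. The upper bound is a telescoping
sum. For the lower bound, a trajectory which crosses two distant copies of a
thin rectangle must be far from its starting point, at each height of the
rectangle, during one of the two crossings. The proof uses no interval
exchanges, zippered rectangles or cross sections. It is uniform in the starting
point and includes the case of a zero exponent.
\end{abstract}

\maketitle

\section{Introduction}

Fix $(a,b)\in(0,1)^2$. The wind-tree table $T(a,b)$ is what remains of the plane
after removing the open rectangles
\begin{equation*}
\left(m-\tfrac a2,\,m+\tfrac a2\right)\times\left(n-\tfrac b2,\,n+\tfrac b2\right),
\qquad (m,n)\in\Z^2 .
\end{equation*}
A particle leaves $x$ in direction $\theta$ with unit speed and bounces
elastically off the obstacles. We write $\gamma_t(x,\theta)$ for its position at
time $t$, and $d$ for the Euclidean distance. The model goes back to P.~and
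T.~Ehrenfest~\cite{EE}, and its periodic form to J.~Hardy and J.~Weber~\cite{HW}.
In almost every direction the flow is recurrent, by work of A.~Avila and
P.~Hubert~\cite{AH}. The size of its largest excursions was found by
V.~Delecroix, P.~Hubert and S.~Leli\`evre.

\begin{theo}[Delecroix--Hubert--Leli\`evre {\cite[Theorem 1]{DHL}}]
Let $(a,b)\in(0,1)^2$. For almost every $\theta$, every $x\in T(a,b)$ with an
infinite future orbit satisfies
\begin{equation*}
\limsup_{t\to+\infty}\frac{\log d(x,\gamma_t(x,\theta))}{\log t}=\frac23 .
\end{equation*}
\end{theo}

Other shapes of obstacles were treated by V.~Delecroix and A.~Zorich~\cite{DZ}
and by C.~Fougeron~\cite{Fou}, and exceptional directions by S.~Crovisier,
P.~Hubert, E.~Lanneau and A.~Pardo~\cite{CHLP}. These works concern the upper
limit of the distance. S.~Barazer~\cite{Bar} obtained a true limit for its time
average.

\begin{thm}[Barazer]
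\label{thm:windtree}
Let $(a,b)\in(0,1)^2$. For almost every $\theta$, every $x\in T(a,b)$ with an
infinite future orbit satisfies
\begin{equation*}
\lim_{T\to+\infty}
\frac{\log\frac1T\int_0^T d(x,\gamma_t(x,\theta))\,dt}{\log T}=\frac23 .
\end{equation*}
\end{thm}

Unfolding turns the billiard into the straight-line flow on a
\emph{lattice cover}, that is, a connected $\Z^d$-cover $\tilde S$ of a compact
translation surface $S$. Such a cover is described by a class
$f\in H^1(S,\Z^d)$. Let $\tilde\phi_t(x,\theta)$ be the flow on $\tilde S$ in
direction $\theta$, and let $d$ now be the flat distance on $\tilde S$.
Theorem~\ref{thm:windtree} is a special case of the main theorem of~\cite{Bar},
which we prove in the following form.

\begin{thm}[Barazer]
\label{thm:cover}
Let $\tilde S\to S$ be a lattice cover with class $f$. For almost every
$\theta$, every $x\in\tilde S$ with an infinite future orbit satisfies
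\begin{equation*}
\lim_{T\to+\infty}
\frac{\log\frac1T\int_0^T d(x,\tilde\phi_t(x,\theta))\,dt}{\log T}=\Lambda(f),
\end{equation*}
and the convergence is uniform in $x$. Here $\Lambda(f)$ is the Lyapunov exponent
of $f$ for the Kontsevich--Zorich cocycle over the $\SL$-orbit closure of $S$,
equipped with its affine measure.
\end{thm}

In~\cite{Bar} the quantifiers are ``for every $x$ and almost every $\theta$''.
That version follows, since from a given point only countably many directions
lead to a singularity.

The proof in~\cite{Bar} is written for $\Lambda(f)>0$. It builds a cross section
in a space of pointed surfaces out of zippered rectangles, shows that the
symbolic coding is stable on it, and produces one large excursion at each scale.
It then shows that these excursions last long enough. This step relies on a
uniform upper bound, for which~\cite{Bar} refers to the techniques of
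A.~Zorich~\cite{Zor99}.

Our lower bound does not use the upper bound. Suppose that a trajectory crosses
a thin rectangle $R\subset\tilde S$ and also a translate $R+n$, where $n\in\Z^d$.
Two points of these crossings at the same height are about $|n|$ apart, so they
cannot both be close to the starting point. The distance is therefore large
during a time comparable to the height of $R$. A compactness argument, made near
a single surface of the orbit closure, supplies such rectangles with height
$T^{1+o(1)}$ and $|n|\ge T^{\Lambda(f)+o(1)}$. The upper bound is proved directly,
in a few lines. The dynamical inputs for Theorem~\ref{thm:cover} are the
genericity theorem of J.~Chaika and A.~Eskin and Keane's criterion, both of which
are also used in~\cite{Bar}.

Several of the ideas are borrowed. Renormalization by the Teichm\"uller flow and
the use of return loops spanning the homology come from A.~Zorich~\cite{Zor97,Zor99}
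and G.~Forni~\cite{For}; see also~\cite[Section 5]{DHL}. The upper bound is due
to these authors, and our telescoping sum is their decomposition into scales,
written in terms of distances. Thin rectangles were used by K.~Fr\k{a}czek and
C.~Ulcigrai~\cite[Appendix]{FU}, in much the same way as here, to show that
certain cocycles are not coboundaries. That argument is in the spirit of
A.~Katok's proof of the absence of mixing~\cite{Kat}. Passing to a limit of
renormalized leaves is familiar from H.~Masur's criterion~\cite{Mas}, and the
deduction of sublinear gaps from Birkhoff genericity appears in the introduction
of~\cite{CE}. The contribution of this note is to estimate the average directly
from two crossings, which makes the coding and the analysis of excursions
unnecessary.

Section~\ref{s:background} fixes the notation and states the results we quote.
Section~\ref{s:crossings} proves both theorems. A topological fact,
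Lemma~\ref{lem:loops}, is proved in the Appendix.

\section{Background and notation}
\label{s:background}

All the material of this section is standard; see~\cite{Yoc} for an introduction.

\subsection*{Translation surfaces and vertical rays}
Let $(S,\omega)$ be a compact connected translation surface, and let $\Sigma$ be
the set of zeros of $\omega$. In genus one we let $\Sigma$ be a nonempty finite
set of marked points. Since $\omega$ has continuous local primitives, it can be
integrated along any continuous path, and the integral is continuous under
uniform convergence of paths.

A \emph{vertical ray}, in $S$ or in a cover of $S$, is a continuous path
$(x_t)_{t\ge0}$ such that the integral of $\omega$ over each time interval
$[u,v]$ is $i(v-u)$. In other words, it goes up at unit speed, and it is allowed
to pass through $\Sigma$. Infinite future orbits of the vertical flow are
vertical rays.

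\begin{theo}[Keane \cite{Kea}]
On a compact connected translation surface with no vertical saddle connection,
every infinite future orbit of the vertical flow is dense.
\end{theo}

On such a surface a vertical ray meets $\Sigma$ at most once. Hence every
vertical ray is dense.

For $n\in\R^d$ put $|n|=\sum_i|n_i|$. The \emph{stable norm} of a class
$\xi\in H^1(S,\R^d)$ is
\begin{equation*}
\|\xi\|_S=\sup_\gamma\frac{|\xi(\gamma)|}{\operatorname{length}(\gamma)},
\end{equation*}
the supremum being over loops of positive length. It is finite, because each
component of $\xi$ is represented by a smooth closed form vanishing near
$\Sigma$. An $L$-bi-Lipschitz homeomorphism changes it by a factor at most $L$.

\subsection*{Lattice covers}
Let $\pi:\tilde S\to S$ be a connected unramified $\Z^d$-cover, $d\ge1$, with the
lifted translation structure. We write the deck transformations as
$y\mapsto y+n$. The class $f\in H^1(S,\Z^d)$ is defined as follows: a lift of a
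loop $\gamma$ which starts at $y$ ends at $y+f(\gamma)$. Since $\tilde S$ is
connected, $f$ maps $H_1(S,\Z)$ onto $\Z^d$.

\subsection*{Moduli space and Teichm\"uller flow}
We rescale $S$ to have area one, which does not affect the theorems. Let
$r_\theta$ be the rotation by $\theta$ and $g_s=\operatorname{diag}(e^s,e^{-s})$.
We regard $S_s=g_sS$ as the surface $S$ with horizontal lengths multiplied by
$e^s$ and vertical lengths by $e^{-s}$. The corresponding distance on $\tilde S$
is denoted by $d_s$. Thus $d_0=d$ and
\begin{equation}
\label{eq:distortion}
d_s\le e^{|s-s'|}\,d_{s'} .
\end{equation}

The topology of a stratum has the following description. Suppose that $Y_k\to Y$,
and triangulate $Y$ by saddle connections. For large $k$, the surface $Y_k$ is
glued in the same pattern from triangles which converge to those of $Y$. This
gives homeomorphisms
\begin{equation*}
\psi_k:Y_k\longrightarrow Y,
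\end{equation*}
affine on each triangle, whose derivatives tend uniformly to the identity. They
induce the Gauss--Manin identification of the cohomology groups.

\subsection*{Birkhoff and Oseledets genericity}
By the work of A.~Eskin, M.~Mirzakhani and A.~Mohammadi~\cite{EM,EMM}, the orbit
closure $\mathcal M=\overline{\SL\cdot S}$ is the support of an affine probability
measure $\mu$. Let $\|\cdot\|_{h,X}$ be the Hodge norm on $H^1(X,\R)$. It depends
continuously on $X$.

\begin{theo}[Chaika--Eskin {\cite[Theorems 1.1 and 1.2]{CE}}]
For every $S$ of area one, almost every $\theta$ has the following two
properties.
\begin{enumerate}
\item For every continuous function $\varphi$ with compact support in the
stratum,
\begin{equation*}
\lim_{T\to+\infty}\frac1T\int_0^T\varphi(g_sr_\theta S)\,ds=\int\varphi\,d\mu .
\end{equation*}
\item For every nonzero $\xi\in H^1(S,\R)$, the limit
\begin{equation*}
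\Lambda(\xi)=\lim_{s\to+\infty}\frac1s\log\|\xi\|_{h,\,g_sr_\theta S}
\end{equation*}
exists and is a Lyapunov exponent of the Kontsevich--Zorich cocycle for $\mu$.
\end{enumerate}
\end{theo}

We call a direction of $S$ \emph{generic} if the rotation which makes it vertical
has these two properties. As in~\cite{Bar}, the Hodge norm of
$f=(f^1,\dots,f^d)$ is the largest Hodge norm of its components, and
$\Lambda(f)=\max_i\Lambda(f^i)$.

\begin{rem}
The exponent $\Lambda(f)$ is computed along the Teichm\"uller ray of the
direction under study, and our proof treats one generic direction at a time. For
the identification of its almost sure value in terms of invariant subbundles,
which we do not need, see~\cite[Lemma 1]{Fou}.
\end{rem}

\section{Two crossings}
\label{s:crossings}

We first choose times at which the Teichm\"uller ray approaches one fixed
surface. We then prove the upper and lower bounds, and deduce the theorems.

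A translation surface has countably many saddle connections, so some rotation $Y$
of $S$ has no vertical one. Fix this surface $Y\in\mathcal M$ and a triangulation
of it. Fix also a generic direction, and rotate $S$ so that this direction is
vertical. Write $\Lambda=\Lambda(f)$.

\subsection*{Return times and estimates on the cover}

\begin{lem}
\label{lem:times}
There are times $s_k=k+o(k)$, with $s_0=0$, such that $S_{s_k}\to Y$.
\end{lem}

\begin{proof}
Let $U_1\supset U_2\supset\cdots$ be a basis of neighborhoods of $Y$. Given $j$,
take a continuous $\varphi\ge0$ with compact support in $U_j$ and $\varphi(Y)>0$.
Since $Y$ is in the support of $\mu$, property (1) gives
\begin{equation*}
\lim_{k\to\infty}\frac1k\int_k^{k+k/j}\varphi(S_s)\,ds
=\frac1j\int\varphi\,d\mu>0 .
\end{equation*}
So there are integers $0<k_1<k_2<\cdots$ such that, for $k\ge k_j$, some
$s\in[k,k+k/j]$ satisfies $S_s\in U_j$. Let $s_k$ be such a time when
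$k_j\le k<k_{j+1}$, and let $s_k=k$ when $k<k_1$.
\end{proof}

Put $N_k=\|f\|_{S_{s_k}}$. For large $k$, let $\psi_k:S_{s_k}\to Y$ be the
piecewise affine homeomorphism described above, and let $f_k\in H^1(Y,\Z^d)$ be
the image of $f$ under $\psi_k$. The bi-Lipschitz constants of the maps $\psi_k$
tend to $1$. Hence the diameters of all the surfaces $S_{s_k}$ are bounded by
some $D\ge1$, and $N_k/\|f_k\|_Y\to1$.

The Hodge norm is continuous and all norms on $H^1(Y,\R^d)$ are equivalent, so
$N_k$ is within a bounded factor of the Hodge norm of $f$ on $S_{s_k}$. Moreover
$N_k$ is bounded away from zero, because $f_k$ is a nonzero integral class.
Property (2) now gives
\begin{equation}
\label{eq:growth}
N_k=e^{\Lambda k+o(k)},\qquad \Lambda\ge0 .
\end{equation}

Finally, there is a constant $C$ such that, for all $y\in\tilde S$, $n\in\Z^d$
and $k\ge0$,
\begin{equation}
\label{eq:deck}
|n|\le N_k\,d_{s_k}(y,y+n)
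\qquad\text{and}\qquad
d(y,y+n)\le C|n| .
\end{equation}
The first inequality holds because a path from $y$ to $y+n$ projects to a loop on
which $f$ takes the value $n$. For the second, it suffices to treat a basis
vector $n$. In that case $y\mapsto d(y,y+n)$ is continuous and $\Z^d$-invariant,
hence bounded.

\subsection*{Uniform upper bound}

\begin{prop}
\label{prop:upper}
As $T\to+\infty$, we have $d(x_0,x_t)\le T^{\Lambda+o(1)}$, uniformly over all
vertical rays $(x_t)$ in $\tilde S$ and all $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $m$ be the smallest integer with $e^{s_m}\ge T$, so that $\log T=m+o(m)$. For
each $k\le m$ choose $n_k\in\Z^d$ with
\begin{equation*}
d_{s_k}(x_0+n_k,\,x_t)\le D .
\end{equation*}
This is possible because $S_{s_k}$ has diameter at most $D$. We can take $n_m=0$,
since $d_{s_m}(x_0,x_t)\le te^{-s_m}\le1$. By \eqref{eq:deck},
\eqref{eq:distortion} and the triangle inequality, for $k<m$,
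\begin{equation*}
|n_k-n_{k+1}|\le N_k\,d_{s_k}(x_0+n_k,\,x_0+n_{k+1})
\le N_kD\bigl(1+e^{|s_{k+1}-s_k|}\bigr).
\end{equation*}
The right-hand side depends only on $k$, and equals $e^{\Lambda k+o(k)}$ by
Lemma~\ref{lem:times} and \eqref{eq:growth}. Summing over $k<m$ and using
$\Lambda\ge0$, we get
\begin{equation*}
d(x_0,x_t)\le C|n_0|+D\le e^{\Lambda m+o(m)}=T^{\Lambda+o(1)} .\qedhere
\end{equation*}
\end{proof}

\subsection*{Lower bound}
In what follows, a \emph{square} is an embedded closed Euclidean square with
horizontal and vertical sides and without singular points. A square of side $h$
for $d_s$ is, for $d$, a rectangle of width $he^{-s}$ and height $he^s$.

\begin{lem}
\label{lem:crossings}
Let $R\subset\tilde S$ be a square of side $h$ for $d_s$, and let $n\in\Z^d$. If a
vertical ray $(x_t)$ crosses both $R$ and $R+n$ from bottom to top during the
time interval $[0,T]$, then
\begin{equation*}
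2\int_0^T d(x_0,x_t)\,dt\ \ge\ he^s\left(\frac{|n|}{N_0}-he^{-s}\right).
\end{equation*}
\end{lem}

\begin{proof}
Let $u$ and $v$ be the times at which the two crossings begin. For
$0\le r\le he^s$, the points $x_{u+r}+n$ and $x_{v+r}$ lie at the same height in
$R+n$, so their $d$-distance is at most $he^{-s}$. By \eqref{eq:deck},
\begin{equation*}
\frac{|n|}{N_0}\le d(x_{u+r},\,x_{u+r}+n)
\le d(x_0,x_{u+r})+d(x_0,x_{v+r})+he^{-s}.
\end{equation*}
Integrate over $r$.
\end{proof}

To find crossings with a large $n$ we use the following form of a classical fact,
proved in the Appendix. Here $g$ is the genus of $Y$.

\begin{lem}
\label{lem:loops}
Let $\eta$ be a vertical ray in $Y$, and let $B\subset Y$ be an open disc. There
are times $1\le t_0<t_1<\dots<t_{2g}$, with all $\eta(t_j)\in B$, such that the
loops $\gamma_1,\dots,\gamma_{2g}$ obtained by closing $\eta|_{[t_0,t_j]}$ inside
$B$ form a basis of $H_1(Y,\R)$.
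\end{lem}

\begin{prop}
\label{prop:lower}
There is $c>0$ such that, for all large $k$ and all vertical rays $(x_t)$ in
$\tilde S$,
\begin{equation*}
\int_0^{ke^{s_k}}d(x_0,x_t)\,dt\ \ge\ c\,e^{s_k}N_k .
\end{equation*}
\end{prop}

\begin{proof}
Suppose not. Then, for $k$ in an infinite set, there are vertical rays $(x^k_t)$
such that
\begin{equation}
\label{eq:absurd}
\frac{1}{e^{s_k}N_k}\int_0^{ke^{s_k}}d(x^k_0,x^k_t)\,dt\longrightarrow0 .
\end{equation}
Renormalize them by setting $\eta_k(t)=\psi_k\bigl(\pi(x^k_{te^{s_k}})\bigr)$.
This is the image under $\psi_k$ of a vertical ray of $S_{s_k}$. Since the
derivatives of $\psi_k$ tend to the identity, the paths $\eta_k$ are uniformly
Lipschitz, and the integral of the one-form of $Y$ along $\eta_k|_{[u,v]}$ tends
to $i(v-u)$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along
which $\eta_k$ converges, uniformly on bounded intervals, to a vertical ray
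$\eta$ of $Y$.

In the interior of one triangle of $Y$, fix a square of side $h\le1$ and an open
disc $B$ whose closure lies in the interior of this square. Since the triangles
converge, for large $k$ the set $\psi_k^{-1}(B)$ is contained in a square $Q_k$
of side $h$ in $S_{s_k}$.

Apply Lemma~\ref{lem:loops} to $\eta$ and $B$. The function
$\xi\mapsto\max_j|\xi(\gamma_j)|$ is a norm on $H^1(Y,\R^d)$. So there is $c_1>0$
such that, for each large $k$, some index $j$ satisfies
\begin{equation*}
|n|\ge c_1N_k,\qquad\text{where } n=f_k(\gamma_j)\in\Z^d .
\end{equation*}
In particular $|n|\ge1$.

For large $k$, uniform convergence on $[t_0,t_{2g}]$ shows that $\eta_k(t_0)$ and
$\eta_k(t_j)$ lie in $B$, and that closing $\eta_k|_{[t_0,t_j]}$ inside $B$ gives
a loop homologous to $\gamma_j$. Pull this loop back by $\psi_k$ and lift it to
$\tilde S$. We see that the ray $x^k$ is in a lift $R$ of $Q_k$ at time
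$t_0e^{s_k}$, and in $R+n$ at time $t_je^{s_k}$. It therefore crosses both squares
from bottom to top between the times $(t_0-h)e^{s_k}\ge0$ and
$(t_{2g}+h)e^{s_k}$. For large $k$ we have $t_{2g}+h\le k$ and
$he^{-s_k}\le 1/(2N_0)\le|n|/(2N_0)$, so Lemma~\ref{lem:crossings} gives
\begin{equation*}
\int_0^{ke^{s_k}}d(x^k_0,x^k_t)\,dt\ \ge\ \frac{he^{s_k}|n|}{4N_0}
\ \ge\ \frac{c_1h}{4N_0}\,e^{s_k}N_k .
\end{equation*}
This contradicts \eqref{eq:absurd}.
\end{proof}

\subsection*{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Almost every direction is generic, so it suffices to treat the direction fixed
above. For large $T$, let $k$ be the largest integer with $ke^{s_k}\le T$. Then
$\log T=k+o(k)$. By Proposition~\ref{prop:lower} and \eqref{eq:growth}, every
vertical ray satisfies
\begin{equation*}
\frac1T\int_0^Td(x_0,x_t)\,dt\ \ge\ \frac{c\,e^{s_k}N_k}{T}=T^{\Lambda+o(1)} .
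\end{equation*}
Proposition~\ref{prop:upper} gives the opposite inequality. Neither bound depends
on the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windtree}]
Unfolding $T(a,b)$ gives a lattice cover $\tilde S\to S$ with deck group $\Z^2$,
where $\tilde S$ is made of four reflected copies of the table
\cite[Section 3]{DHL}. The folding map $P:\tilde S\to T(a,b)$ is $1$-Lipschitz and
satisfies $P(y+n)=P(y)+n$. Every billiard trajectory with initial direction
$\theta$ is the image under $P$ of an orbit in direction $\theta$.

Given $y,z\in\tilde S$, choose $n$ such that $d(y+n,z)$ is at most the diameter of
$S$. Then $n$ is at bounded distance from $P(z)-P(y)$. By \eqref{eq:deck}, there is
thus a constant $C'$, independent of $y$ and $z$, with
\begin{equation}
\label{eq:fold}
\|P(y)-P(z)\|_2\le d(y,z)\le C'\|P(y)-P(z)\|_2+C' .
\end{equation}

Take a generic direction for which the theorem of
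Delecroix--Hubert--Leli\`evre holds; we use that theorem only to read off the
value of $\Lambda$. Let $(x_t)$ be the lift of an infinite billiard trajectory in
this direction. By \eqref{eq:fold},
\begin{equation*}
\limsup_{t\to+\infty}\frac{\log d(x_0,x_t)}{\log t}=\frac23 .
\end{equation*}
Proposition~\ref{prop:upper} then gives $\Lambda\ge\frac23$. The same relation
bounds the average of $d(x_0,x_t)$ over $[0,T]$ by $T^{2/3+o(1)}$, so
Theorem~\ref{thm:cover} gives $\Lambda\le\frac23$. Hence this average is
$T^{2/3+o(1)}$, and by \eqref{eq:fold} so is the average Euclidean distance.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:loops}}

Since every tail of $\eta$ is dense, there is $t_0\ge1$ with $\eta(t_0)\in B$. Let
$\hat Y\to Y$ be the connected cover with deck group $H_1(Y,\Z/2\Z)$, and mark the
preimages of the points of $\Sigma$. The surface $\hat Y$ is compact. It has no
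vertical saddle connection, since one would project to a vertical saddle
connection of $Y$.

By Keane's criterion, a lift of $\eta|_{[t_0,\infty)}$ is dense in $\hat Y$, so it
enters every lift of $B$. This says that the loops obtained by closing
$\eta|_{[t_0,t]}$ inside $B$, for the times $t>t_0$ with $\eta(t)\in B$, represent
every class of $H_1(Y,\Z/2\Z)$. Choose $2g$ of them which form a basis modulo $2$.
Their determinant in a basis of $H_1(Y,\Z)$ is odd, so they form a basis of
$H_1(Y,\R)$. \qed

\end{document}
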